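\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
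\newcommand{\lbw}{\ell_{\mathrm{bw}}}
\newcommand{\lacc}{\ell_{\mathrm{acc}}}
\newcommand{\mumin}{\mu_{\min}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\RS}{RS}

\begin{document}

\title{Access versus Bandwidth in the Repair of Reed-Solomon Codes: A Vector-Bundle Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k)$ Reed-Solomon (RS) code is a minimum storage regenerating (MSR) code if any failed node can be rebuilt from any $d$ helpers with the least possible download. It has optimal access if the helpers also read no more than they send. For $k\ge3$ and $d=n-1$, the minimum subpacketization of RS-MSR codes is known to be $sG_s(n)$, where $s=d+1-k$ and $G_s(n)$ is the least product of $n$ pairwise coprime integers, each at least $s$. Chen, Ye, and Barg constructed optimal-access RS codes at an extra cost of at least $s^{n-1}$. They also asserted that optimal bandwidth implies optimal access for every scalar maximum distance separable code. In this paper, we show that this assertion is false, with counterexamples in every dimension $k\ge2$. We then prove the implication for RS codes in a wide range. If $k\ge3$, $d=n-1$, $n\le s^{\mathrm e-o(1)}$, and the base field has at least $16sn$ elements, then every RS-MSR code has optimal access. This determines the minimum subpacketization for optimal access in that range, which contains all long codes of a fixed rate. For fixed $s$ and arbitrary $n$, a polylogarithmic factor suffices in place of $s^{n-1}$. The repair subspaces are spaces of sections of vector bundles on an elliptic curve, and a common storage basis for them is obtained from the vanishing of cohomology.
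\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{epairing} a lost node in a storage system that uses a Reed-Solomon (RS) code has two costs. The \emph{bandwidth} is the amount of data that the helper nodes send, and the \emph{access} is the amount that they read. Suppose that each node stores $\ell$ symbols of $\Fq$, that $d$ helpers take part, and that $s=d+1-k$. Both costs are at least $d\ell/s$ by the cut-set bound of Dimakis et al.~\cite{Dimakis}. Maximum distance separable (MDS) codes whose bandwidth meets this bound are called minimum storage regenerating (MSR) codes. A helper in an MSR code may still have to read all of its data in order to compute its message. For array codes, the relation between the two costs has been studied in detail; see, e.g.,~\cite{TWB,YeBarg,BVK}.

For RS codes, the bandwidth problem is now well understood. Guruswami and Wootters~\cite{GW} characterized linear repair, and Tamo, Ye, and Barg~\cite{TYB} constructed the first RS-MSR codes, which we call the TYB codes. Their subpacketization is $s\prod_{i=1}^np_i$, with distinct primes $p_i\equiv1\pmod s$. Qiu, Fang, Xia, and Fu~\cite{QFXF} removed the congruence condition and listed optimal access among their open questions. Fang et al.~\cite{FQXF} and Li~\cite{Li} then showed that, for $k\ge3$ and large $d$, the minimum subpacketization is exactly $sG_s(n)$. Here $G_s(n)$ is the least product of $n$ pairwise coprime integers, each at least $s$.

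The access cost of the TYB codes was studied in~\cite{LDW}. Chen, Ye, and Barg~\cite{CYB} constructed optimal-access RS codes with subpacketization $s^n\prod_{i=1}^np_i$. In the same paper they asserted that every scalar MSR code, including the TYB codes, admits optimal-access repair with no increase in subpacketization. We show that this assertion is false (Theorem~\ref{thm:negative}). The smallest counterexample is a $(4,2)$ RS code over $\mathbb F_{25}$. We also show that the repair scheme of~\cite{TYB} fails to have optimal access in every choice of storage bases (Proposition~\ref{prop:tyb}). The explicit construction and the error-correction results of~\cite{CYB} are not affected. \textbf{The basic question is therefore open again: when does an RS code with optimal bandwidth have optimal access, and what does optimal access cost?}

We answer this question with a \emph{vector-bundle} approach. We identify the symbol field with the space of sections of a tensor product of vector bundles on an elliptic curve, one factor for each node. Each repair subspace comes from a subbundle of one factor. On an elliptic curve, a subbundle can have a slope very close to zero, and slopes add under tensor products. As a result, many repair subspaces can share one storage basis.

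We obtain optimal access with subpacketization $s^{g}G_s(n)$, where $g=g(n,s)$ grows at most like $\log\log n$ and equals $1$ for $n\le s^{\mathrm e-o(1)}$ (see Table~\ref{tab:compare}). When $g=1$, $k\ge3$, and $d=n-1$, we prove that \emph{every} RS-MSR code has optimal access. Both results assume $q\ge16sn$. We do not determine whether the factor $s^{g-1}$ is needed when $n$ is very large compared with $s$.

\begin{table}[t]
\centering
\caption{Subpacketization of RS codes for $k\ge3$ and $d=n-1$. The last two rows assume $q\ge16sn$.}
\label{tab:compare}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
Result & Property & Subpacketization\\
\hline
\cite{FQXF,Li} & optimal bandwidth & $sG_s(n)$ (minimum)\\
\hline
Construction in \cite{CYB} & optimal access & $s^n\prod_{i=1}^np_i\ \ge\ s^nG_s(n)$\\
\hline
This paper, $n\le s^{\mathrm e-o(1)}$ & optimal access & $sG_s(n)$ (minimum)\\
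\hline
This paper, $s$ fixed & optimal access & $(\log n)^{O(1)}\,sG_s(n)$\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:pre} recalls what we need about RS codes and vector bundles. Section~\ref{sec:main} states and proves the main results, and Section~\ref{sec:conclusion} concludes. The appendices construct the subbundles.

\section{Preliminaries}\label{sec:pre}

The following conventions apply throughout.
\begin{itemize}
\item We write $[a,b]=\{a,\dots,b\}$ and $[n]=[1,n]$.
\item The parameters satisfy $2\le k<d\le n-1$, and $s=d+1-k$. Hence $s\ge2$ and $n\ge s+2$.
\item Dimensions are taken over $\Fq$, or over $\Fbar$ after an extension of scalars.
\end{itemize}

\subsection{RS Codes, Repair Bandwidth, and Access}

Let $[\K:\Fq]=\ell$, and let $\Omega=\{\alpha_1,\dots,\alpha_n\}$ consist of distinct elements of $\K$. The code $\RS_\K(n,k,\Omega)$ consists of the vectors $c=(f(\alpha_1),\dots,f(\alpha_n))$ with $f\in\K[x]$ and $\deg f<k$. With $v_j=\prod_{j'\ne j}(\alpha_j-\alpha_{j'})^{-1}$, every codeword satisfies
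\begin{equation}\label{eq:parity}
\sum_{j=1}^nh(\alpha_j)v_jc_j=0\qquad\text{for all }h\in\K[x]\text{ with }\deg h<n-k.
\end{equation}
Repairing node $i$ from a helper set $R\subseteq[n]\setminus\{i\}$ of size $d$ requires at least $d\ell/s$ symbols of $\Fq$. Equality forces each helper to send exactly $\ell/s$ symbols. The code is an \emph{RS-MSR code} if equality is attained by an $\Fq$-linear scheme for every pair $(i,R)$.

\begin{definition}\label{def:access}
The code has \emph{optimal access} if there are $\Fq$-bases $B_1,\dots,B_n$ of $\K$ with the following property. If each node $j$ stores the coordinates of $c_j$ in $B_j$, then for every pair $(i,R)$ the symbol $c_i$ is determined by $\ell/s$ of the stored coordinates of each helper.
\end{definition}

The bases may differ from node to node, and the coordinates that are read may depend on $(i,R)$. An RS code with optimal access is an RS-MSR code. For given $n,k,d,q$, let $\lbw$ and $\lacc$ be the least $\ell$ for which an RS-MSR code and an optimal-access RS code exist, respectively.

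\subsection{Reed-Solomon codes as MSR codes}

For a set $Y$ of evaluation points, let $T(Y)$ be the field generated over $\Fq$ by the cross-ratios of $Y$. For a helper set $R$, put $T(R)=T(\{\alpha_j:j\in R\})$. We use the following results of Fang et al.; see also~\cite{Li}. Part~(1) rests on the subspace theorem of~\cite{QFXF}.

\begin{theorem}[{\cite[Sections III and IV]{FQXF}}]\label{thm:known}
Let $k\ge3$.
\begin{enumerate}
\item[(1)] Suppose that $s$ divides $[\K:\Fq(\Omega)]$ and that, for every $(i,R)$, the degree of $\alpha_i$ over $\Fq(\alpha_j:j\in R)$ is at least $s$. Then $\RS_\K(n,k,\Omega)$ is an RS-MSR code.
\item[(2)] In a linear repair from $R$ that meets the cut-set bound, the kernel of the map applied by each helper is a vector space over $T(R)$.
\item[(3)] For an RS-MSR code with $d=n-1$, the degrees $[T(\Omega):T(\Omega\setminus\{\alpha_i\})]$, $i\in[n]$, are pairwise coprime and at least $s$. Moreover, $s$ divides $[\K:T(\Omega)]$.
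\item[(4)] If $d(d+2)\ge4(n+1)$, then $\lbw=sG_s(n)$.
\end{enumerate}
\end{theorem}

Part~(2) is stated in~\cite{FQXF} for the space of trace functionals sent by a helper. The kernel is the orthogonal complement of that space under the trace form, so it is linear over the same field.

\subsection{Vector bundles on an elliptic curve}

Fix an elliptic curve $X$ over $\Fq$ with origin $o$ and Frobenius map $\Fr$. The line bundles of degree zero are the bundles $\cP_z$, $z\in X(\Fbar)$, obtained from the normalized Poincar\'e bundle, and $\cP_o=\cO$. The \emph{slope} of a bundle $\cA$ is $\deg\cA/\rk\cA$. We write $\mumin(\cA)$ for the least slope of a nonzero quotient bundle of $\cA$ over $\Fbar$. Stability and semistability are also understood over $\Fbar$. We use four standard facts.

\begin{fact}[Riemann--Roch and Serre duality]\label{fact:rr}
We have $h^0(\cA)-h^1(\cA)=\deg\cA$. If $\mumin(\cA)>0$, then $H^1(\cA)=0$. If $\mumin(\cA)>1$, then $\cA$ is generated by its global sections.
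\end{fact}

\begin{fact}[\cite{Oda,MR,RR}]\label{fact:tensor}
We have $\mumin(\cA\otimes\cB)\ge\mumin(\cA)+\mumin(\cB)$.
\end{fact}

Fact~\ref{fact:tensor} holds in every characteristic. Indeed, Frobenius pullbacks of semistable bundles on an elliptic curve are semistable, and tensor products of bundles with this property are semistable.

\begin{fact}[\cite{Atiyah}]\label{fact:atiyah}
For every $r\ge1$ there is a stable bundle $\cA_r$ of rank $r$ and degree $1$ defined over $\Fq$. One may take $\cA_1=\cO(o)$ and let $\cA_{r+1}$ be the nonsplit extension of $\cA_r$ by $\cO$.
\end{fact}

\begin{fact}[{\cite{Mukai}, \cite[Chapter 14]{Pol}}]\label{fact:fm}
Let $\cA$ be stable of rank $r$ and degree $\delta>0$. As $z$ varies, the spaces $H^0(\cA\otimes\cP_z)$ are the fibers of a stable bundle of rank $\delta$ and degree $-r$ on $X$, defined over the same field as $\cA$. The same holds for the spaces $\Hom(\cP_z,\cA)$. By Fact~\ref{fact:rr}, both bundles are globally generated after twisting by $\cO(\nu o)$ with $\nu\ge r+2$.
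\end{fact}

\section{Main results}\label{sec:main}

Our first theorem shows that optimal bandwidth does not imply optimal access.

\begin{theorem}\label{thm:negative}
The following statements hold.
\begin{enumerate}
\item[(1)] Let $q=5$ and $\K=\mathbb F_5(\theta)$ with $\theta^2=2$. The code $\RS_\K(4,2,\{0,1,2,\theta\})$ is an RS-MSR code for $d=3$ and does not have optimal access.
\item[(2)] If $k=2$, $d=3$, and $q\ge n^3$, then $\lbw=2$ and $\lacc\ge\frac13\log_2(n-3)$.
\item[(3)] For all $q$, all $3\le k<d$, and all sufficiently large $n$, some $(n,k)$ RS-MSR code with repair degree $d$ does not have optimal access.
\end{enumerate}
\end{theorem}

To state the positive results, assign to each integer $m\ge s$ the \emph{weight}
\begin{equation}\label{eq:weight}
w(m)=\begin{cases}0,&s\mid m,\\ 1/\min\{\lceil m/s\rceil,\,n\},&s\nmid m.\end{cases}
\end{equation}
Given $m_1,\dots,m_n\ge s$, call a set $J\subseteq[n]$ \emph{light} if $\sum_{i\in J}w(m_i)<s$. Let $g(n,s)$ be the least $g$ such that, for all pairwise coprime $m_1,\dots,m_n\ge s$, the set $[n]$ can be partitioned into at most $g$ light sets.

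\begin{theorem}\label{thm:main}
Let $q\ge16sn$. Let $\alpha_1,\dots,\alpha_n$ have pairwise coprime degrees $m_1,\dots,m_n\ge s$ over $\Fq$, and put $\E=\Fq(\alpha_1,\dots,\alpha_n)$. Suppose that $[n]$ is partitioned into $g$ light sets and that $s^g$ divides $[\K:\E]$. Then $\RS_\K(n,k,\Omega)$ has optimal access. Moreover, the positions that a helper reads depend only on the failed node.
\end{theorem}

\begin{theorem}\label{thm:equiv}
Let $k\ge3$, $d=n-1$, and $q\ge16sn$. If $g(n,s)=1$, then every RS-MSR code has optimal access. In general, every RS-MSR code has optimal access once $\K$ is replaced by its extension of degree $s^{g(n,s)-1}$.
\end{theorem}

\begin{proposition}\label{prop:g}
We have $g(n,s)\le\frac43\ln(\log_sn)+O(1)$, with an absolute constant. For every $\varepsilon>0$, we have $g(n,s)=1$ whenever $s$ is sufficiently large and $n\le s^{\mathrm e-\varepsilon}$.
\end{proposition}

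\begin{corollary}\label{cor:min}
Let $k\ge3$, $d(d+2)\ge4(n+1)$, and $q\ge16sn$. Then
\[
sG_s(n)\ \le\ \lacc\ \le\ s^{g(n,s)}G_s(n).
\]
In particular, $\lacc=\lbw=sG_s(n)$ if $s$ is sufficiently large and $n\le s^{\mathrm e-\varepsilon}$. For fixed $s$, we have $\lacc\le(\log n)^{O(1)}\lbw$.
\end{corollary}

\begin{remark}
If $d=n-1$ and $k/n$ is bounded away from $1$, then $s=\Theta(n)$, so $g(n,s)=1$ for large $n$. For $q<16sn$, we may use an extension of $\Fq$ as the base field. This multiplies the upper bound in Corollary~\ref{cor:min} by $\lceil\log_q(16sn)\rceil$.
\end{remark}

\subsection{RS-MSR codes without optimal access}

We begin with a counting observation. Fix a helper set $R$ and $\ell/s$ stored coordinates in each helper. We call this choice a \emph{pattern}. A pattern contains $d\ell/s<k\ell$ symbols, since $ks-d=(k-1)(s-1)>0$. Any $k$ nodes determine the whole codeword, so
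\begin{equation}\label{eq:pattern}
\text{one pattern can repair at most $k-1$ different nodes.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
First let $k=2$, $d=3$, and $\ell=2$, and suppose that no cross-ratio of $\Omega$ lies in $\Fq$. We claim that the code is an RS-MSR code. To repair node $i$, let helper $j$ send the class of $c_j/(\alpha_j-\alpha_i)$ modulo $\Fq$. Writing $f(x)=u(x-\alpha_i)+c_i$, this is the class of $u+c_iy_j$, where $y_j=(\alpha_j-\alpha_i)^{-1}$. If the classes sent by $j,j',j''$ vanish and $c_i\ne0$, then the cross-ratio $(y_j-y_{j'})/(y_j-y_{j''})$ lies in $\Fq$. This is excluded, so the three classes determine $c_i$.

\emph{(1)} Let $\langle y\rangle$ be the class of $y$ in $\K^*/\Fq^*$, and put $\langle ij\rangle=\langle\alpha_i-\alpha_j\rangle$. The classes
\[
A=\langle12\rangle\langle34\rangle=\langle\theta-2\rangle,\qquad
B=\langle13\rangle\langle24\rangle=\langle\theta-1\rangle,\qquad
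C=\langle14\rangle\langle23\rangle=\langle\theta\rangle
\]
are distinct. Hence no cross-ratio lies in $\Fq$, and the code is an RS-MSR code. We also have
\begin{equation}\label{eq:abc}
A^2=\langle\theta+1\rangle\ne\langle\theta-2\rangle=BC,\qquad
B^2=\langle\theta+1\rangle\ne\langle\theta-1\rangle=AC,\qquad
C^2=\langle1\rangle\ne\langle\theta+2\rangle=AB.
\end{equation}
These properties are preserved when the nodes are renumbered.

Suppose that the code has optimal access. The repair of node $i$ reads three symbols of a four-dimensional code, so all three vanish on some nonzero codeword. This codeword must vanish at node $i$, so it comes from a polynomial $\lambda_i(x-\alpha_i)$. The unread vector of $B_j$ therefore has class $\langle\lambda_i\rangle\langle ij\rangle$. Since $|B_j|=2$ and node $j$ helps three nodes, there is a pair $e_j=\{i,i'\}$ with $j\notin e_j$ and
\begin{equation}\label{eq:edge}
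\langle\lambda_i\rangle\langle ij\rangle=\langle\lambda_{i'}\rangle\langle i'j\rangle.
\end{equation}
The edges $e_1,\dots,e_4$ form a multigraph on four vertices, so it contains a cycle. We multiply the relations~\eqref{eq:edge} around the cycle.
\begin{itemize}
\item If $e_j=e_{j'}=\{i,i'\}$, we get $\langle ij\rangle\langle i'j'\rangle=\langle i'j\rangle\langle ij'\rangle$. Then two of $A,B,C$ coincide.
\item Suppose that the edges are distinct and contain a triangle, say on $\{1,2,3\}$. Then $e_4$ is a side of the triangle, say $e_4=\{1,2\}$. The other two sides must be $e_1=\{2,3\}$ and $e_2=\{1,3\}$, and we get $B=C$.
\item If the edges form a $4$-cycle, then after renumbering $e_3=\{1,2\}$, $e_4=\{2,3\}$, $e_1=\{3,4\}$, and $e_2=\{4,1\}$. We get $B^2=AC$, which contradicts Eq.~\eqref{eq:abc}.
\end{itemize}
All three cases are impossible.

\emph{(2)} Choose $n$ points of $\mathbb F_{q^2}$ one at a time so that no cross-ratio lies in $\Fq$. Each triple of earlier points excludes at most $q+1$ elements, and $\binom n3(q+1)<q^2$, so this is possible. Hence $\lbw=2$. For any code, a fixed helper set has at most $2^{3\ell}$ patterns and must repair $n-3$ nodes. By~\eqref{eq:pattern}, optimal access requires $2^{3\ell}\ge n-3$.

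\emph{(3)} Let $p$ be the least prime that is at least $s$. Choose further distinct primes $r_a$ and $p_{a,e}$, all larger than $p$, for $a\in[d]$ and $e\in[d+1,n]$. Choose the evaluation points with degrees
\[
[\Fq(\alpha_a):\Fq]=r_a\prod_{e}p_{a,e},\qquad [\Fq(\alpha_e):\Fq]=p\prod_{a}p_{a,e},
\]
and let $[\K:\Fq(\Omega)]=s$. For every $(i,R)$, some prime divides the degree of $\alpha_i$ and the degree of no helper. For $i=a$, take $r_a$. For $i=e$, take $p$ if $R=[d]$, and otherwise take $p_{a,e}$ with $a\notin R$. The code is therefore an RS-MSR code by Theorem~\ref{thm:known}(1).

Now let $R=[d]$ and $L=\Fq(\alpha_1,\dots,\alpha_d)$. An automorphism of $L/\Fq$ of prime order moves exactly one of the points $\alpha_1,\dots,\alpha_d$. Since $d\ge4$, it changes a cross-ratio. Hence $T(R)=L$ and $[\K:T(R)]=sp$.

Suppose that the code has optimal access. By Theorem~\ref{thm:known}(2), in any repair from $R$ the unread vectors of $B_j$ span an $L$-subspace. The $L$-subspaces spanned by subsets of $B_j$ form a distributive lattice of length at most $sp$, so there are at most $2^{sp}$ of them. Thus at most $2^{dsp}$ patterns on $R$ are used, and~\eqref{eq:pattern} gives $n-d\le(k-1)2^{dsp}$. This fails for large $n$.
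\end{proof}

\subsection{A common-basis perspective}

We turn to the setting of Theorem~\ref{thm:main}. Put $E_i=\Fq(\alpha_i)$ and $F_i=\Fq(\alpha_j:j\ne i)$. Since the degrees are pairwise coprime, $\E\cong E_1\otimes\cdots\otimes E_n$ over $\Fq$. The next lemma is the repair argument of~\cite{TYB,CYB}, written in terms of the part of a node that is not read.

\begin{lemma}\label{lem:reduction}
Suppose that there are subspaces $U_1,\dots,U_n$ of $\K$ such that:
\begin{enumerate}
\item[(U1)] $U_i$ is an $F_i$-subspace of codimension $\ell/s$ over $\Fq$;
\item[(U2)] if $\alpha_i^uy\in U_i$ for all $u\in[0,s-1]$, then $y=0$;
\item[(U3)] there is an $\Fq$-basis $B$ of $\K$ such that each $U_i$ is spanned by a subset of $B$.
\end{enumerate}
Then the code has optimal access, and the positions read depend only on the failed node.
\end{lemma}

\begin{proof}
Let node $j$ store the coordinates of $v_jc_j$ in $B$. To repair node $i$, each helper reads the $\ell/s$ coordinates that belong to basis vectors outside $U_i$. This gives $v_jc_j$ modulo $U_i$. Let $\Lambda(x)=\prod_{j\notin R\cup\{i\}}(x-\alpha_j)$. For $u\in[0,s-1]$, the polynomial $x^u\Lambda(x)$ has degree less than $n-k$, so Eq.~\eqref{eq:parity} gives
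\[
\alpha_i^u\Lambda(\alpha_i)v_ic_i=-\sum_{j\in R}\alpha_j^u\Lambda(\alpha_j)\,v_jc_j.
\]
The coefficients $\alpha_j^u\Lambda(\alpha_j)$ lie in $F_i$. By (U1), the right-hand side is known modulo $U_i$. By (U2), these $s$ classes determine $c_i$.
\end{proof}

Conditions (U1) and (U2) give optimal bandwidth. The difficulty lies in (U3), which the subspaces of~\cite{TYB} do not satisfy. Recall that in the TYB codes the $m_i$ are primes congruent to $1$ modulo $s$, and $\K=\E(\beta)$ has degree $s$ over $\E$. To repair node $i$, helper $j$ sends the functionals $\tr_{\K/\Fq}(yv_jc_j)$ with $y\in S_i$, where $S_i$ is the $F_i$-span of
\[
\alpha_i^u\beta^{\,u\bmod s}\quad(u\in[0,m_i-2])\qquad\text{and}\qquad\alpha_i^{m_i-1}(1+\beta+\dots+\beta^{s-1}).
\]

\begin{proposition}\label{prop:tyb}
The repair scheme of~\cite{TYB} does not have optimal access for any choice of the bases $B_1,\dots,B_n$.
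\end{proposition}

\begin{proof}
Otherwise, by considering helper $n$, the spaces $S_1,\dots,S_{s+1}$ would be spanned by subsets of one basis. This would imply
\begin{equation}\label{eq:distributive}
S_{s+1}\cap(S_1+\dots+S_s)=\sum_{i=1}^s(S_{s+1}\cap S_i).
\end{equation}
Let $W$ be the $\Fq$-span of $1,\beta,\dots,\beta^{s-1}$. Then $\K$ is the direct sum of the spaces $\alpha_1^{u_1}\cdots\alpha_n^{u_n}W$ with $u_i\in[0,m_i-1]$, and each $S_i$ is a direct sum of lines, one in each summand. Take a summand with $u_i=i-1$ for $i\in[s]$ and $u_{s+1}=m_{s+1}-1$. Its lines correspond to $1,\beta,\dots,\beta^{s-1}$ and to their sum. In this summand, the left-hand side of Eq.~\eqref{eq:distributive} is a line and the right-hand side is zero.
\end{proof}

The construction in~\cite{CYB} avoids this conflict by giving each node its own element $\beta_i$ of degree $s$. We instead let all nodes of a light set share one extension of degree $s$.

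\subsection{An illustrative example of the vector-bundle technique}

Take $s=2$ and three nodes with $(m_1,m_2,m_3)=(3,5,7)$. We need three subspaces of dimension $105$ in a space of dimension $2\cdot3\cdot5\cdot7=210$, all spanned by subsets of one basis. Since $4\nmid210$, they cannot come from independent tensor factors.

\textbf{Step 1.} Replace the field $E_i$ by a bundle $\cK_i$ of rank $m_i$ and degree $0$ on which $E_i$ acts. The space $V=H^0(\cO(2o)\otimes\cK_1\otimes\cK_2\otimes\cK_3)$ has dimension $210$.

\textbf{Step 2.} Choose a stable subbundle $\cH_i\subset\cK_i$ of rank $(m_i+1)/2$ and degree $-1$, with quotient $\cQ_i$. Replacing $\cK_i$ by $\cH_i$ in Step~1 gives a subspace $U_i\subset V$ of dimension $105$. The degree $-1$ corrects for the fact that $m_i$ is odd.

\textbf{Step 3.} Replacing each $\cK_i$ by $\cH_i$ or $\cQ_i$ gives eight bundles. Their slopes are at least $2-\frac12-\frac13-\frac14>0$, so they have no $H^1$, and bases of their spaces of sections lift to one basis of $V$. A lifted vector is read in the repair of node $i$ exactly when its $i$-th factor is $\cQ_i$. The numbers of vectors of each type are the degrees of the eight bundles:
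\[
\begin{array}{c|cccccccc}
\text{repairs that read the vector}&\emptyset&1&2&3&1,2&1,3&2,3&1,2,3\\ \hline
\text{number of vectors}&22&29&28&27&26&27&28&23
\end{array}
\]
Each repair reads exactly $105$ of the $210$ coordinates.

\subsection{Formal definition of the vector-bundle technique}

Let $\alpha$ have degree $m$ over $\Fq$, and let $z\in X(\mathbb F_{q^m})$. Let $\cK(z)$ be the direct image of $\cP_z$ under the projection $X_{\mathbb F_{q^m}}\to X$. It is a bundle of rank $m$ and degree $0$ over $\Fq$ on which $\Fq(\alpha)$ acts. Over $\Fbar$,
\begin{equation}\label{eq:split}
\cK(z)\cong\bigoplus_{t=0}^{m-1}\cP_{\Fr^t(z)},\qquad\text{and $\alpha$ acts on the $t$-th summand as }\alpha^{q^t}.
\end{equation}
For an exact sequence of bundles $0\to\cH\to\cK(z)\xrightarrow{\psi}\cQ\to0$, define
\begin{equation}\label{eq:C}
\cC=\ker\bigl((\psi,\psi\alpha,\dots,\psi\alpha^{s-1}):\cK(z)\to\cQ^{\oplus s}\bigr).
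\end{equation}
Call a line bundle $\cM$ of degree $s$ over $\Fbar$ \emph{good} for the sequence if $H^0(\cM\otimes\cC)=0$. The following proposition is proved in Appendix~\ref{app:local}.

\begin{proposition}\label{prop:local}
Let $q\ge16sn$, and let $\alpha$ have degree $m>s$ with $s\nmid m$. Let $\cM$ be a line bundle of degree $s$ over $\Fbar$, and let $Z$ be a set of at most $nm$ points of $X$. Then there are a point $z\in X(\mathbb F_{q^m})\setminus Z$ and an exact sequence $0\to\cH\to\cK(z)\to\cQ\to0$ over $\Fq$ such that:
\begin{enumerate}
\item[(1)] $s\rk\cQ+\deg\cQ=m$;
\item[(2)] $\mumin(\cQ)\ge0$ and $\mumin(\cH)\ge-w(m)$;
\item[(3)] $\cM$ is good, and at most $m$ line bundles of degree $s$ are not good.
\end{enumerate}
\end{proposition}

If $s\mid m$, we use $z=o$, so that $\cK(o)=\Fq(\alpha)\otimes\cO$. We take $\cQ=\cO^{\oplus m/s}$ and $\psi(y)=(\tr(\alpha^{sv}y))_{v\in[0,m/s-1]}$. Then $\cC=0$, and (1)--(3) hold.

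Now fix a light set $J$, and put $\cN=\cO(so)$. We choose points $z_i$ and sequences $0\to\cH_i\to\cK_i\to\cQ_i\to0$ for $i\in J$, with $\cK_i=\cK(z_i)$, that satisfy (1)--(3) and also
\begin{equation}\label{eq:good}
\cN\otimes\bigotimes_{j\in J\setminus\{i\}}\cP_{z_j}\quad\text{is good for the $i$-th sequence, for every }i\in J.
\end{equation}
To do so, treat the indices in increasing order of degree, and maintain~\eqref{eq:good} for the set of indices treated so far. Let $j$ be the next index. If $s\mid m_j$, then $z_j=o$ changes nothing for the earlier indices. Otherwise, each earlier index $i$ rules out at most $m_i\le m_j$ values of $z_j$. Let $Z$ be the set of these values, and apply Proposition~\ref{prop:local} with $\cM=\cN\otimes\bigotimes_i\cP_{z_i}$, where $i$ runs over the earlier indices.

Finally, define
\begin{equation}\label{eq:VU}
V_J=H^0\Bigl(\cN\otimes\bigotimes_{j\in J}\cK_j\Bigr),\qquad
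U_i'=H^0\Bigl(\cN\otimes\cH_i\otimes\bigotimes_{j\in J\setminus\{i\}}\cK_j\Bigr)\subseteq V_J\quad(i\in J).
\end{equation}
The fields $E_j$, $j\in J$, act on $V_J$, and these actions commute. The subspace $U_i'$ is invariant under $E_j$ for every $j\ne i$.

\subsection{Structure of the space $V_J$}

\begin{lemma}\label{lem:structure}
Let $M=\prod_{j\in J}m_j$. The following statements hold.
\begin{enumerate}
\item[(1)] We have $\dim V_J=sM$ and $\dim U_i'=(s-1)M$.
\item[(2)] If $\alpha_i^uy\in U_i'$ for all $u\in[0,s-1]$, then $y=0$.
\item[(3)] There is a basis of $V_J$ such that each $U_i'$ is spanned by a subset of it.
\end{enumerate}
\end{lemma}

\begin{proof}
For $I\subseteq J$, put
\[
\cW_I=\cN\otimes\bigotimes_{i\in I}\cH_i\otimes\bigotimes_{i\in J\setminus I}\cK_i,\qquad
\cG_I=\cN\otimes\bigotimes_{i\in I}\cH_i\otimes\bigotimes_{i\in J\setminus I}\cQ_i.
\]
Since $J$ is light, Fact~\ref{fact:tensor} and Proposition~\ref{prop:local}(2) give $\mumin(\cG_I)\ge s-\sum_{i\in I}w(m_i)>0$. Hence $H^1(\cG_I)=0$. The bundle $\cW_I$ has a filtration whose quotients are the $\cG_{I'}$ with $I'\supseteq I$, each occurring once, and whose top quotient is $\cG_I$. It follows that $H^1(\cW_I)=0$, that $H^0(\cW_I)\to H^0(\cG_I)$ is surjective, and that
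\begin{equation}\label{eq:count}
h^0(\cW_I)=\sum_{I'\supseteq I}h^0(\cG_{I'}).
\end{equation}

(1) By Fact~\ref{fact:rr}, $\dim V_J=\deg\cW_\emptyset=sM$. Likewise,
\[
\dim U_i'=\deg\cW_{\{i\}}=\bigl(s(m_i-\rk\cQ_i)-\deg\cQ_i\bigr)M/m_i=(s-1)M.
\]

(2) Let $\cC_i$ be the bundle~\eqref{eq:C} of the $i$-th sequence. The elements $y$ in question form the space $H^0(\cN\otimes\cC_i\otimes\bigotimes_{j\ne i}\cK_j)$. By Eq.~\eqref{eq:split}, over $\Fbar$ this space is the direct sum of the spaces
\[
H^0\Bigl(\cN\otimes\cC_i\otimes\bigotimes_{j\ne i}\cP_{\Fr^{t_j}(z_j)}\Bigr),\qquad t_j\in[0,m_j-1].
\]
By the Chinese remainder theorem, some integer $t$ satisfies $t\equiv t_j\pmod{m_j}$ for all $j\ne i$. Since $\cN$ and $\cC_i$ are defined over $\Fq$, each summand is a Galois conjugate of the one with all $t_j=0$. That summand vanishes by~\eqref{eq:good}.

(3) For each $I$, choose a set $\mathsf B_I\subseteq H^0(\cW_I)\subseteq V_J$ that lifts a basis of $H^0(\cG_I)$. We claim that all these vectors together are linearly independent. Given a nontrivial relation, choose an inclusion-minimal set $I$ such that a vector of $\mathsf B_I$ has a nonzero coefficient. Apply the natural map
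\[
\cW_\emptyset\longrightarrow\cN\otimes\bigotimes_{i\in I}\cK_i\otimes\bigotimes_{i\in J\setminus I}\cQ_i.
\]
It vanishes on $\cW_{I'}$ whenever $I'\not\subseteq I$. On $\cW_I$, it is the surjection onto $\cG_I$ followed by an injection. We obtain a nontrivial relation among the basis vectors of $H^0(\cG_I)$, which is impossible. By Eq.~\eqref{eq:count}, the union of the $\mathsf B_{I'}$ with $I'\supseteq I$ is therefore a basis of $H^0(\cW_I)$. The cases $I=\emptyset$ and $I=\{i\}$ give the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $J_1,\dots,J_g$ be the light sets, and put $r=[\K:\E]/s^g$. Form the tensor product over $\Fq$
\[
V=V_{J_1}\otimes\cdots\otimes V_{J_g}\otimes\Fq^{\,r}.
\]
The field $\E\cong E_1\otimes\cdots\otimes E_n$ acts on $V$, and $\dim V=\ell$ by Lemma~\ref{lem:structure}(1). Hence $V$ and $\K$ are isomorphic as $\E$-vector spaces, and we identify them.

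For $i\in J_a$, let $U_i$ be the subspace obtained by replacing the factor $V_{J_a}$ with $U_i'$. It is invariant under every $E_j$ with $j\ne i$, and it has codimension $\ell/s$. This is (U1). Lemma~\ref{lem:structure}(2) gives (U2). The tensor product of the bases from Lemma~\ref{lem:structure}(3) and any basis of $\Fq^{\,r}$ gives (U3). Lemma~\ref{lem:reduction} completes the proof.\hfill$\square$

\subsection{Application to RS-MSR codes and their subpacketization}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
We show that a projective change of the evaluation points brings the code to the form used in Theorem~\ref{thm:main}. Such a change only multiplies the coordinates by nonzero constants, which can be absorbed into the bases $B_j$.

Put $T=T(\Omega)$, $T_i=T(\Omega\setminus\{\alpha_i\})$, and $F_0=\bigcap_iT_i$. By Theorem~\ref{thm:known}(3), the groups $\Gamma_i=\Gal(T/T_i)$ have pairwise coprime orders $m_i\ge s$. Thus $\Gamma=\Gal(T/F_0)$ is their direct product. After sending three points to $0,1,\infty$, we may assume that $\Omega\subseteq\PP^1(T)$. In the same way, some $\phi_i\in\PGL_2(T)$ maps $\Omega\setminus\{\alpha_i\}$ into $\PP^1(T_i)$.

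For $\sigma\in\Gamma_i$, the semilinear map $\tilde\sigma=\phi_i^{-1}\sigma\phi_i$ of $\PP^1(T)$ fixes every $\alpha_j$ with $j\ne i$. If $\tau\in\Gamma_j$ with $j\ne i$, the commutator of $\tilde\sigma$ and $\tilde\tau$ lies in $\PGL_2(T)$ and fixes $n-2\ge3$ points, so it is trivial. These maps therefore define a semilinear action of $\Gamma$ on $\PP^1(T)$. The set $H^1(\Gamma,\PGL_2(T))$ is trivial, because it injects into the Brauer group of a finite field~\cite[Chapter X]{Serre}. So a further projective change turns this action into the ordinary Galois action.

Now $\alpha_j$ is fixed by $\Gamma_i$ for every $i\ne j$. An element of $\Gamma_j$ that fixes $\alpha_j$ fixes all of $\Omega$. It then fixes all cross-ratios, so it is trivial. Hence $\alpha_j$ is a finite point of degree exactly $m_j$ over $F_0$, and $F_0(\Omega)=T$. By Theorem~\ref{thm:known}(3), $s$ divides $[\K:T]$. After an extension of degree $s^{g(n,s)-1}$, Theorem~\ref{thm:main} applies with base field $F_0\supseteq\Fq$. Expanding each stored symbol of $F_0$ in a basis over $\Fq$ gives optimal access over $\Fq$.
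\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:g}]
Let $m_1,\dots,m_n\ge s$ be pairwise coprime. Their least prime factors are distinct, and $w(m)\le s/m+1/n$. Let $P$ be the $n$-th prime, and let $\pi$ be the prime-counting function. By the estimates of Chebyshev and Mertens~\cite[Chapter XXII]{HW},
\begin{equation}\label{eq:mertens}
\frac1s\sum_{i=1}^nw(m_i)\ \le\ \frac{1+\pi(s)}s+\sum_{\substack{s<p\le P\\ p\text{ prime}}}\frac1p\ =\ \ln(\log_sn)+o(1).
\end{equation}
The term $o(1)$ is bounded, and it tends to $0$ as $s\to\infty$, uniformly in $n>s$. If $n\le s^{\mathrm e-\varepsilon}$ and $s$ is large, the right-hand side is less than $1$, so $[n]$ is light.

In general, fill the sets one at a time, and start a new set when the next index does not fit. Each weight is at most $1/2$, so every set except the last has weight at least $s-1/2\ge3s/4$. Eq.~\eqref{eq:mertens} now gives the stated bound.
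\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
The lower bound follows from $\lacc\ge\lbw$ and Theorem~\ref{thm:known}(4). For the upper bound, apply Theorem~\ref{thm:main} to degrees $m_i$ with product $G_s(n)$, taking $[\K:\E]=s^{g(n,s)}$. The remaining statements follow from Proposition~\ref{prop:g}.
\end{proof}

\begin{example}
Let $(n,k,d)=(14,10,13)$, so that $s=4$. At most one $m_i$ is even, and its weight is at most $1/2$. The odd integers $5,7,9,11,\dots$ have weights $\frac12,\frac12,\frac13,\frac13,\dots$. The total weight is therefore at most $\frac12+2(\frac12+\dots+\frac18)<4$, and $g(14,4)=1$. For $q\ge896$, every $(14,10)$ RS-MSR code with $d=13$ has optimal access, and $\lacc=4G_4(14)$. The construction in~\cite{CYB} has subpacketization at least $4^{13}$ times as large.
\end{example}

\section{Conclusion}\label{sec:conclusion}

We have shown that RS-MSR codes need not have optimal access, contrary to the assertion in~\cite{CYB}. For full-helper repair with $k\ge3$ and $q\ge16sn$, the two properties are nevertheless equivalent when $n\le s^{\mathrm e-o(1)}$. For fixed $s$, their minimum subpacketizations differ by at most a polylogarithmic factor.

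Three questions remain. First, is $\lacc=\lbw$ for $k\ge3$, $d=n-1$, and all $n$? Our method needs more than one light set because the sum of the reciprocals of the primes diverges, and we do not know whether this reflects a real obstruction. Second, can the condition on $q$ be removed at no cost? Third, for fixed $k\ge3$ and $d$, one has $\log\lbw=\Theta(\log n\log\log n)$~\cite{FQXF}, whereas Theorem~\ref{thm:main} gives only $\log\lacc=O(n\log n)$. The growth of $\lacc$ in this regime is open.

\appendices

\section{Proof of Proposition~\ref{prop:local}}\label{app:local}

We first choose $\cQ$ and reduce the proposition to rank conditions on two linear maps. We then meet both conditions over $\Fq$. Testing slopes by the vanishing of cohomology is a classical idea; see~\cite{Raynaud}. Put $\rho=1/w(m)$. This is an integer with $2\le\rho\le\min\{\lceil m/s\rceil,n\}$.

\paragraph{The quotient bundle}
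Consider pairs of positive integers $(a,b)$ such that
\begin{equation}\label{eq:ab}
m=as+b,\qquad a+b\rho\le m.
\end{equation}
The pair with $a=\lfloor m/s\rfloor$ qualifies, because $a+b\rho\le a+b(a+1)\le as+b$. Choose the pair with the largest $b$. We claim that $a\le3\rho b$. This is clear if $a=1$. Otherwise $(a-1,b+s)$ violates Eq.~\eqref{eq:ab}, which gives
\[
(a-1)(s-1)<(b+s)(\rho-1)\le3b(s-1)(\rho-1),
\]
and the claim follows.

If $a\ge b$, let $\cQ$ be a direct sum of $b$ bundles $\cA_r$ with $r\in\{\lfloor a/b\rfloor,\lceil a/b\rceil\}$ and total rank $a$. If $a<b$, let $\cQ$ be a direct sum of $a$ line bundles $\cO(\delta o)$ with $\delta\ge1$ and total degree $b$. In both cases $\cQ$ is defined over $\Fq$ and has rank $a$ and degree $b$. Each summand is stable, has positive degree and rank at most $3\rho$, and has either degree one or rank one.

\paragraph{Two linear maps}
A \emph{configuration} consists of points $z_t\in X(\Fbar)$ and maps $\psi_t\in\Hom(\cP_{z_t},\cQ)$ for $t\in[0,m-1]$. Put $\gamma_t=\alpha^{q^t}$; these elements are distinct. A configuration defines the maps
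\begin{align*}
\Phi&:\bigoplus_tH^0(\cM\otimes\cP_{z_t})\to H^0(\cM\otimes\cQ)^{\oplus s},&(f_t)_t&\mapsto\Bigl(\sum_t\gamma_t^u\psi_tf_t\Bigr)_{u\in[0,s-1]},\\
\Psi&:\bigoplus_tH^0(\cA_\rho\otimes\cP_{z_t})\to H^0(\cA_\rho\otimes\cQ),&(f_t)_t&\mapsto\sum_t\psi_tf_t.
\end{align*}
The source and the target of $\Phi$ both have dimension $ms$. The source of $\Psi$ has dimension $m$, and its target has dimension $a+b\rho\le m$. The next two lemmas are proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:phi}
For some configuration, $\Phi$ is bijective.
\end{lemma}

\begin{lemma}\label{lem:psi}
For some configuration, $\Psi$ is surjective.
\end{lemma}

\paragraph{A configuration defined over $\Fq$}
Let $\cB$ be the bundle with fibers $\Hom(\cP_z,\cQ)$. By Fact~\ref{fact:fm}, the bundle $\cB((3\rho+2)o)$ is generated by sections $\theta_1,\dots,\theta_N$ defined over $\Fq$. We parametrize configurations by
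\[
\psi_t=\sum_{j=1}^N\omega_{t,j}\,\theta_j(z_t),\qquad\omega_{t,j}\in\Fbar.
\]
The bundle with fibers $H^0(\cM\otimes\cP_z)$ is globally generated after twisting by $\cO(3o)$. For each $t$, choose $s$ of its twisted sections that form a basis at the point $z_t$ of the configuration in Lemma~\ref{lem:phi}. The product $\psi_tf_t$ is given by a morphism of bundles in the variable $z_t$. Hence the matrix of $\Phi$ on these sections has $s$ columns for each $t$, whose entries are linear in the $\omega_{t,j}$ and have coefficients in $H^0(\cO((3\rho+5)o))$ as functions of $z_t$. Its determinant $\Delta_1$ is not identically zero.

In the same way, Lemma~\ref{lem:psi} gives a nonzero maximal minor $\Delta_2$ of the matrix of $\Psi$. Here there is one column for each $t$, with coefficients in $H^0(\cO((4\rho+4)o))$.

The product $\Delta=\Delta_1\Delta_2$ is a nonzero polynomial of degree at most $s+1<q$ in each $\omega_{t,j}$. Its coefficients lie in $H^0(\cO(Do))^{\otimes m}$, where
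\[
D=s(3\rho+5)+4\rho+4\le s(5n+7)\le7sn\le\tfrac7{16}q.
\]
If all $z_t\ne o$ and $\Delta\ne0$, then $\Phi$ is bijective and $\Psi$ is surjective. We look for such a configuration of the form
\begin{equation}\label{eq:frob}
z_t=\Fr^t(z),\qquad\omega_{t,j}=\omega_j^{q^t},\qquad\text{with }z\in X(\mathbb F_{q^m})\setminus\{o\}\text{ and }\omega_j\in\mathbb F_{q^m}.
\end{equation}

The space $H^0(\cO(Do))$ has a basis of functions $\varphi_e$ defined over $\Fq$, where $\varphi_e$ has a pole of order exactly $e\le D$ at $o$. A nonzero coefficient of $\Delta$ is a linear combination of products $\prod_t\varphi_{e_t}(z_t)$. Under~\eqref{eq:frob}, such a product becomes $\prod_t\varphi_{e_t}(z)^{q^t}$, which has pole order $\sum_te_tq^t$. Since $D<q$, different products have different pole orders. The coefficient therefore becomes a nonzero function of $z$ with at most $D(q^m-1)/(q-1)\le q^m/2$ zeros.

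By the Hasse bound, $X(\mathbb F_{q^m})\setminus\{o\}$ has at least $q^m-2q^{m/2}\ge\frac78q^m$ points. Also $|Z|\le nm\le q^m/16$. So we can choose $z\notin Z\cup\{o\}$ at which the coefficient does not vanish. For this $z$, the substitution $\omega_{t,j}=\omega_j^{q^t}$ turns $\Delta$ into a nonzero polynomial of degree less than $q^m$ in each $\omega_j$. It is nonzero at some point of $\mathbb F_{q^m}^N$.

In the resulting configuration, the maps $\psi_t$ are the Galois conjugates of $\psi_0$. By Eq.~\eqref{eq:split}, their sum is a map $\psi:\cK(z)\to\cQ$ defined over $\Fq$. Put $\cH=\ker\psi$.

\paragraph{Verification}
The bundle $\cM\otimes\cQ$ is globally generated by Fact~\ref{fact:rr}, and $\Phi$ is surjective. Hence the map $\cK(z)\to\cQ^{\oplus s}$ in Eq.~\eqref{eq:C} is surjective. In particular, $\psi$ is surjective. Property~(1) and the bound $\mumin(\cQ)\ge0$ hold by construction.

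Since $\Psi$ is surjective and $H^1(\cA_\rho\otimes\cK(z))=0$, we have $H^1(\cA_\rho\otimes\cH)=0$. Then $H^1(\cA_\rho\otimes\cH')=0$ for every quotient bundle $\cH'$ of $\cH$. By Fact~\ref{fact:rr}, $\rk\cH'+\rho\deg\cH'\ge0$. Thus $\mumin(\cH)\ge-1/\rho$, which proves~(2).

The bundle $\cC$ has rank $b$ and degree $-bs$, and $H^0(\cM\otimes\cC)=\ker\Phi=0$. So $\cM$ is good. Moreover, $\cM\otimes\cC$ has degree zero and has no subsheaf of positive degree, so $\cC$ is semistable of slope $-s$. If a line bundle $\cM'$ of degree $s$ is not good, then its inverse maps into $\cC$ and is a Jordan--H\"older factor of $\cC$. There are at most $b\le m$ such factors, which proves~(3).\hfill$\square$

\section{Proofs of Lemmas~\ref{lem:phi} and~\ref{lem:psi}}\label{app:lemmas}

In this appendix we work over $\Fbar$. Both proofs use the following lemma.

\begin{lemma}\label{lem:one}
Let $\cA$ be stable of rank $r$ and degree $1$. Let $z_1,\dots,z_L$ be distinct points with $L>r$, and let $\psi_t:\cP_{z_t}\to\cA$ be nonzero maps. Then $\sum_t\psi_t:\bigoplus_t\cP_{z_t}\to\cA$ is surjective, and its kernel $\cH$ satisfies $\mumin(\cH)=-1/(L-r)$.
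\end{lemma}

\begin{proof}
The bundles $\cP_{z_t}$ have degree zero and are pairwise nonisomorphic. So every nonzero subsheaf of their sum either has negative degree or is the sum of some of them. The kernel $\cH$ is nonzero and contains no $\cP_{z_t}$. Hence all its nonzero subsheaves have degree at most $-1$, and the image has degree at least $1$. By stability, proper subsheaves of $\cA$ have degree at most $0$. The map is therefore surjective, and $\cH$ has rank $L-r$ and degree $-1$. Every proper quotient of $\cH$ then has nonnegative degree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phi}]
Assign $rs+\delta$ of the $m$ indices to each summand of $\cQ$ of rank $r$ and degree $\delta$, and let each $\psi_t$ map into its own summand. Then $\Phi$ is block diagonal with square blocks. We may thus assume that $\cQ$ is a single summand, that $m=rs+\delta$, and that the $\gamma_t$ are arbitrary distinct elements. It suffices to make $\Phi$ injective.

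\emph{Case 1: $r=1$.} Choose distinct points $x_0,\dots,x_{m-1}$ such that $\cM\otimes\cQ\not\cong\cO(x_0+\dots+x_{m-1})$. Put $D_t=x_t+\dots+x_{t+\delta-1}$, with indices modulo $m$. Choose $z_t$ so that $\cP_{z_t}\cong\cQ(-D_t)$, and let $\psi_t$ be the inclusion.

Let $(f_t)_t\in\ker\Phi$, and put $h_t=\psi_tf_t\in H^0(\cM\otimes\cQ)$. Each point $x_j$ lies in exactly $\delta$ of the divisors $D_t$, and the corresponding sections $h_t$ vanish there. The other $s$ values $h_t(x_j)$ satisfy $\sum_t\gamma_t^uh_t(x_j)=0$ for $u\in[0,s-1]$. This is a nonsingular Vandermonde system, so they vanish too. Thus every $h_t$ vanishes at all $m$ points. The line bundle $\cM\otimes\cQ$ has degree $m$ and is not isomorphic to $\cO(x_0+\dots+x_{m-1})$, so every $h_t$ is zero.

\emph{Case 2: $\delta=1$.} For each $z$, the space $\Hom(\cP_z,\cQ)$ is spanned by a single map $\psi_z$. We first show that, for general $(z_t)_t\in X^m$, the map of bundles
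\begin{equation}\label{eq:bundlemap}
\bigoplus_t\cP_{z_t}\to\cQ^{\oplus s},\qquad(y_t)_t\mapsto\Bigl(\sum_t\gamma_t^u\psi_{z_t}y_t\Bigr)_{u\in[0,s-1]},
\end{equation}
is surjective.

If it is not surjective at $x\in X$, there is a nonzero polynomial $\xi$ of degree less than $s$, with coefficients in the dual of the fiber $\cQ_x$, such that $\xi(\gamma_t)$ annihilates $\psi_{z_t}(x)$ for every $t$. By Lemma~\ref{lem:one} with $L=r+1$, a nonzero functional on $\cQ_x$ annihilates $\psi_z(x)$ for at most $r$ points $z$. Suppose that $\xi(\gamma_t)=0$ for exactly $j$ indices $t$, so that $j\le s-1$. Up to scaling $\xi$, the pairs $(x,\xi)$ of this kind form a family of dimension at most $r(s-j)$. For each pair, the possible tuples $(z_t)_t$ form a set of dimension at most $j$. The tuples for which~\eqref{eq:bundlemap} is not surjective therefore lie in a subvariety of dimension at most $\max_j\,(r(s-j)+j)=rs<m$.

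For a general tuple, the kernel of~\eqref{eq:bundlemap} is thus the line bundle $\cC=(\det\cQ)^{-s}\otimes\bigotimes_t\cP_{z_t}$. Moreover, $\cM\otimes\cC$ has degree zero and is nontrivial for a general tuple. Hence $\ker\Phi=H^0(\cM\otimes\cC)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Each space $H^0(\cA_\rho\otimes\cP_z)$ has dimension one. It suffices to show that the images of these spaces, over all $z$ and all maps $\cP_z\to\cQ$, span $H^0(\cA_\rho\otimes\cQ)$. Indeed, we can then select a basis from the images, and it has $a+b\rho\le m$ members. Spanning statements of this kind are known for abelian varieties in general~\cite{PP}; we give a direct proof. We may treat each summand of $\cQ$ separately.

Suppose that $\cQ$ is stable of rank $r$ and degree $1$. Apply Lemma~\ref{lem:one} with $L=r+\rho+1$. By Fact~\ref{fact:tensor}, its kernel satisfies $\mumin(\cA_\rho\otimes\cH)\ge\frac1\rho-\frac1{\rho+1}>0$. Hence $H^1(\cA_\rho\otimes\cH)=0$, and the $L$ images span.

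Suppose that $\cQ$ is a line bundle of degree $\delta$. Choose distinct points $x_1,\dots,x_\delta$, and let $D=x_1+\dots+x_\delta$. There is an exact sequence
\[
0\to\cQ(-D)^{\oplus(\delta-1)}\to\bigoplus_{j=1}^\delta\cQ(x_j-D)\to\cQ\to0.
\]
Since $\cQ(-D)$ has degree zero, $H^1(\cA_\rho\otimes\cQ(-D))=0$. Thus $H^0(\cA_\rho\otimes\cQ)$ is spanned by the spaces $H^0(\cA_\rho\otimes\cQ(x_j-D))$. Each $\cQ(x_j-D)$ is a line bundle of degree one, so the previous case applies to it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp.~4539--4551, 2010.

\bibitem{TWB} I.~Tamo, Z.~Wang, and J.~Bruck, ``Access versus bandwidth in codes for storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~4, pp.~2028--2037, 2014.

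\bibitem{YeBarg} M.~Ye and A.~Barg, ``Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, pp.~6307--6317, 2017.

\bibitem{BVK} S.~B. Balaji, M.~Vajha, and P.~V. Kumar, ``Lower bounds on the sub-packetization level of MSR codes and characterizing optimal-access MSR codes achieving the bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~10, 2022.

\bibitem{GW} V.~Guruswami and M.~Wootters, ``Repairing Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~9, pp.~5684--5698, 2017.

\bibitem{TYB} I.~Tamo, M.~Ye, and A.~Barg, ``The repair problem for Reed-Solomon codes: Optimal repair of single and multiple erasures with almost optimal node size,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~5, pp.~2673--2695, 2019.

\bibitem{QFXF} J.~Qiu, W.~Fang, S.-T. Xia, and F.-W. Fu, ``Reed-Solomon codes with optimal repair bandwidth: A basis-transformation approach,'' arXiv:2601.10685, 2026.

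\bibitem{FQXF} W.~Fang, J.~Qiu, S.-T. Xia, and F.-W. Fu, ``The minimum subpacketization of Reed-Solomon codes with linear repair achieving the cut-set bound,'' arXiv:2610.37522, 2026.

\bibitem{Li} Y.~Li, ``Minimum extension degrees for Reed-Solomon codes: Exact values and a quadratic transition,'' arXiv:2610.34377, 2026.

\bibitem{LDW} W.~Li, H.~Dau, Z.~Wang, H.~Jafarkhani, and E.~Viterbo, ``On the I/O costs in repairing short-length Reed-Solomon codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2019.

\bibitem{CYB} Z.~Chen, M.~Ye, and A.~Barg, ``Enabling optimal access and error correction for the repair of Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~12, 2020; arXiv:2001.07189.

\bibitem{Oda} T.~Oda, ``Vector bundles on an elliptic curve,'' \emph{Nagoya Math. J.}, vol.~43, pp.~41--72, 1971.

\bibitem{MR} V.~B. Mehta and A.~Ramanathan, ``Homogeneous bundles in characteristic $p$,'' in \emph{Algebraic Geometry---Open Problems}, Lecture Notes in Math., vol.~997. Springer, 1983, pp.~315--320.

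\bibitem{RR} S.~Ramanan and A.~Ramanathan, ``Some remarks on the instability flag,'' \emph{T\^ohoku Math. J.}, vol.~36, pp.~269--291, 1984.

\bibitem{Atiyah} M.~F. Atiyah, ``Vector bundles over an elliptic curve,'' \emph{Proc. London Math. Soc.}, ser.~3, vol.~7, pp.~414--452, 1957.

\bibitem{Mukai} S.~Mukai, ``Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves,'' \emph{Nagoya Math. J.}, vol.~81, pp.~153--175, 1981.

\bibitem{Pol} A.~Polishchuk, \emph{Abelian Varieties, Theta Functions and the Fourier Transform}. Cambridge Univ. Press, 2003.

\bibitem{Serre} J.-P. Serre, \emph{Local Fields}. Springer, 1979.

\bibitem{HW} G.~H. Hardy and E.~M. Wright, \emph{An Introduction to the Theory of Numbers}, 6th~ed. Oxford Univ. Press, 2008.

\bibitem{Raynaud} M.~Raynaud, ``Sections des fibr\'es vectoriels sur une courbe,'' \emph{Bull. Soc. Math. France}, vol.~110, pp.~103--125, 1982.

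\bibitem{PP} G.~Pareschi and M.~Popa, ``Regularity on abelian varieties I,'' \emph{J. Amer. Math. Soc.}, vol.~16, no.~2, pp.~285--302, 2003.

\end{thebibliography}

\end{document}
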